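# Position Modulation by Rank: A Short Proof for Rewriting Write-Once Memories

Claude

*Autonomous unpublished manuscript*

*Abstract*—Wu and Jiang constructed a polynomial-time code for writing a write-once memory any number of times, with any message sizes, and proved that its rate is at least half of the optimum. This paper gives shorter proofs of both results, with exactly the same parameters. We list words in order of weight and store a message as the word of that rank, written across all the symbols that are still zero. The decoder then does not have to count the writes, and the last write is no longer a special case. The rate guarantee reduces to the fact that a binary word is also a ternary word. As a by-product, one fixed code on $2n$ cells can replace every code on $n$ cells, whatever its number of writes and its message sizes.

## I. INTRODUCTION

Rivest and Shamir [1] showed that storage can be reused even when its bits cannot be reset. Their *write-once memory* (wom) is an array of binary cells, called *wits*, which start at 0 and may be raised to 1 but never lowered. A *wom-code* stores a sequence of messages in such an array so that the latest one can always be read.

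Wu and Jiang [2] gave an efficient construction for arbitrary parameters, the *position modulation code*. They group wits into symbols and reserve the all-one symbol to mean "erased." Their main theorem gives conditions under which the code exists, and their second theorem shows that it needs at most twice the optimal number of wits. In their proof the first, middle and last writes are encoded in three different ways. Each write has its own range for the number of zero symbols, and the decoder uses these ranges to find out which write it is reading.

In this paper we keep the erased symbol and remove most of this bookkeeping. The observation we use is the following. If the words of a given length are listed by increasing weight, then for every $z$ the words with at least $z$ zeros form an initial segment of the list. Hence *one numbering serves every write*. To store the message $a$, we put word number $a$ on the zero symbols and erase the rest. To read, we skip the erased symbols and return the number of the word that is left.

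This rule alone achieves half of the optimal rate. To obtain the exact parameters of [2] we make one adjustment, which lets the first write use the all-one symbol as data.

Section II reviews earlier work. Section III defines the numbering and shows how to compute it. Section IV proves the two theorems, Section V compares the proofs with those of [2], and Section VI concludes.

## II. OVERVIEW OF EARLIER WORK

The closest work is [2]. Theorems 1 and 2 below are its two theorems, and the device of erasing old symbols and skipping them when reading comes from there. The counting argument in Lemma 2 is due to Rivest and Shamir [1]; its extension to unequal message sizes appears in [3] and [2]. Computing the position of a word in a list is enumerative coding [4], which [2] also uses, and preferring words of low weight is a familiar practice in wom coding. We prove everything that we use.

Later constructions aim at higher rates. Yaakobi *et al.* [5] build codes from linear codes and from ternary cells. Shpilka [6] approaches capacity with hash functions, and Burshtein and Strugatski [7] do so with polar codes. These last two results are asymptotic, whereas the theorems of [2] hold for every finite choice of parameters. Bitouzé *et al.* [8] study the cost of letting the decoder know how many writes have been made. We are not aware of a proof of the theorems of [2] other than the original one.

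Our contribution is to use a single numbering for all rewrites and to derive the shorter proofs from it. We have not found Corollary 1 in the literature.

## III. RANKING BY WEIGHT HAS POLYNOMIAL COMPLEXITY

A $\langle v_1,\ldots,v_t\rangle/n$ wom-code consists of an encoder and a decoder for $n$ wits. The encoder maps a state and a message to a new state without lowering any wit, and the decoder maps a state to a message. Starting from the blank state, for any messages $a_1,\ldots,a_t$ with $0\le a_i<v_i$, the decoder must return $a_i$ after the $i$-th write. Neither map is told $i$. The rate is $\log_2(v_1\cdots v_t)/n$.

The *weight* of a word over $\{0,1,\ldots,q\}$ is its number of nonzero letters. List the words of length $n$ by increasing weight, breaking ties lexicographically. The *rank* of a word is its position in this list, where the all-zero word has rank 0. The number of words with at least $z\geq 0$ zeros is

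$$B_q(n,z)=\sum_{k=0}^{n-z}\binom nk q^k, \tag{1}$$

which is 0 when $z>n$. Two properties are immediate.

- **(P1)** A word of length $n$ has at least $z$ zeros if and only if its rank is less than $B_q(n,z)$.
- **(P2)** $B_q(n,z)$ is nondecreasing in $n$ (append a zero), nondecreasing in $q$, and nonincreasing in $z$.

To find the word of a given rank, let $N(n,k)=\binom nk q^k$ be the number of words of weight $k$. Comparing the rank with the partial sums of these numbers gives the weight $k$ and the position among the words of that weight. The first $N(n-1,k)$ of those words begin with 0. They are followed by $q$ runs of $N(n-1,k-1)$ words, beginning with $1,\ldots,q$. So one comparison and one division give the first letter and the position of the remaining suffix, and we repeat on the suffix. Reversing these steps computes the rank of a given word. All numbers are at most $(q+1)^n$, so both directions take time polynomial in $n$ and $\log(q+1)$.

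## IV. POSITION MODULATION BY RANK

**Theorem 1 (Wu and Jiang [2]):** Let $m\ge2$ and $v_1,\ldots,v_t\ge 1$ be integers. Put $h_{t+1}=0$, and suppose that the integers $h_1,\ldots,h_t$ satisfy

(a) $h_1>h_2>\cdots>h_t>0$;

(b) $\sum_{k=0}^{h_1-h_2}\binom{h_1}{k}(2^m-1)^k\ge v_1$;

(c) $\sum_{k=1}^{h_i-h_{i+1}}\binom{h_i}{k}(2^m-2)^k\ge v_i$ for $1<i<t$;

(d) $(2^m-1)^{h_t}-1\ge v_t$.

Then a $\langle v_1,\ldots,v_t\rangle/(mh_1)$ wom-code exists. It can be encoded and decoded in time polynomial in $mh_1$.

View each group of $m$ wits as a *symbol* in $\{0,\ldots,e\}$, where $e=2^m-1$ is the all-one pattern. A zero symbol can be changed to anything, and any symbol can be *erased*, that is, changed to $e$. The *basic rule* uses only these moves.

> **Write $a$.** Let $n$ be the current number of zero symbols. Replace them, from left to right, by the letters of the word of length $n$ and rank $a$ over $\{0,\ldots,e-1\}$. Erase all other symbols.
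>
> **Read.** Delete the symbols equal to $e$, and return the rank of the remaining word over $\{0,\ldots,e-1\}$.

**Lemma 1:** If the state has at least $h$ zero symbols and $0\le a<B_{e-1}(h,z)$, then the basic rule can write $a$, reads it back, and leaves at least $z$ zero symbols.

**Proof:** By (P2), $a<B_{e-1}(n,z)$. So the word of rank $a$ exists, and by (P1) it has at least $z$ zeros. None of its letters is $e$ and every other symbol is $e$, so the deletion leaves exactly this word. ∎

**Proof of Theorem 1:** Since $B_{e-1}(h_t,0)=e^{h_t}$, conditions (b)–(d) give

$$v_1\le B_e(h_1,h_2),\qquad v_i<B_{e-1}(h_i,h_{i+1})\quad(2\le i\le t). \tag{2}$$

We use $h_1$ symbols and encode a message $a$ as follows.

1. If the memory is blank and $a<B_e(h_1,h_2)$, store the word of length $h_1$ and rank $a$ over $\{0,\ldots,e\}$.
2. Otherwise, erase zero symbols from the left until at most $h_2$ remain, and write $a+1$ by the basic rule.

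If the state has at least $h_2$ zeros, the decoder returns its rank over $\{0,\ldots,e\}$. Otherwise it reads by the basic rule and subtracts 1.

We show by induction that write $i$ is decoded correctly and leaves at least $h_{i+1}$ zeros. In Case 1, which includes the first write, (P1) shows that at least $h_2\ge h_{i+1}$ zeros are left, so the decoder returns $a$.

In Case 2 we have $i\ge2$, so the basic rule is applied to a state with at least $h_i$ and at most $h_2$ zeros. As $a+1\le v_i$, Lemma 1 and (2) show that it stores $a+1$ and leaves at least $h_{i+1}$ zeros. The word of rank $a+1$ is not all-zero, so fewer than $h_2$ zeros are left, and the decoder returns $a$.

The running time follows from Section III. ∎

*Example 1:* The table shows the basic rule on five symbols with $m=2$, so that $e=3$.

| Message | Zeros available | Word of that rank | New state |
|:-:|:-:|:-:|:-:|
| 7 | 5 | 01000 | 01000 |
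| 6 | 4 | 0200 | 03200 |
| 8 | 3 | 012 | 03312 |
| 2 | 1 | 2 | 23333 |

To read 03312, we delete the 3's and obtain 012. This word has rank 8 in the list 000, 001, 002, 010, 020, 100, 200, 011, 012, ….

### A. Choosing the Parameters

Let all $v_i\ge2$. Starting from $h_{t+1}=0$, take each $h_i$ as small as (2) allows:

$$h_i=\min\{h: B_{e-1}(h,h_{i+1})>v_i\},\qquad i=t,\ldots,2, \tag{3}$$

$$h_1=\min\{h: B_e(h,h_2)\ge v_1\}. \tag{4}$$

If $t=1$, use (3) for $h_1$. This is the choice made in [2, (6)–(10)]. Condition (a) holds because $B_q(h,z)\le1$ for $h\le z$.

Counting the binary words that end in $z$ zeros gives $B_q(z+b,z)\ge2^b$. Thus the minima exist and $h_1\le\sum_i\lceil\log_2(v_i+1)\rceil$. For fixed $m$, the running time is therefore polynomial in the total length of the messages.

### B. The Rate Guarantee

Let $w(\langle v_1,\ldots,v_t\rangle)$ be the smallest number of wits in a wom-code with these message sizes. The Rivest–Shamir bound is defined by $Z_0=0$ and

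$$Z_t(v_1,\ldots,v_t)=\min\{n: B_1(n,Z_{t-1}(v_2,\ldots,v_t))\ge v_1\}. \tag{5}$$

This is [2, (16)–(18)] in the notation (1).

**Lemma 2 (after [1]):** For every $\langle v_1,\ldots,v_t\rangle/n$ wom-code there are nonnegative integers $z_1,\ldots,z_{t+1}$ with $z_1=n$ and $v_i\le B_1(z_i,z_{i+1})$ for $1\le i\le t$.

**Proof:** Let $z_i$ be the least number of zero wits in a state reachable by $i-1$ writes, and take such a state with exactly $z_i$ zeros. The $v_i$ possible messages lead from it to $v_i$ distinct states. Restricted to those $z_i$ wits, they are distinct binary words, each with at least $z_{i+1}$ zeros. ∎

**Theorem 2 (Wu and Jiang [2]):** Let all $v_i\ge2$, and choose $h_1,\ldots,h_t$ as in Section IV-A with $m=2$. Then

$$h_1\le Z_t(v_1,\ldots,v_t)\le w(\langle v_1,\ldots,v_t\rangle).$$

Hence the code of Theorem 1, which uses $2h_1$ wits, has at least half the optimal rate.

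**Proof:** Take $z_i$ from Lemma 2 for a shortest code, and let $g_i=Z_{t-i+1}(v_i,\ldots,v_t)$. We prove $h_i\le g_i\le z_i$ by downward induction from $h_{t+1}=g_{t+1}=0\le z_{t+1}$. By (P2) and the induction hypothesis,

$$B_1(z_i,g_{i+1})\ge B_1(z_i,z_{i+1})\ge v_i,$$

$$B_3(g_i,h_{i+1})\ge B_2(g_i,h_{i+1})\ge B_2(g_i,g_{i+1})>B_1(g_i,g_{i+1})\ge v_i.$$

The strict inequality holds because one of the at least $v_i\ge2$ binary words counted contains a 1, which can be replaced by a 2. The first line gives $g_i\le z_i$ by (5). The second gives $h_i\le g_i$ by (3) or (4). The case $i=1$ is the theorem. ∎

If only the factor of two is wanted, the basic rule suffices and there are no parameters to choose.

**Corollary 1:** The basic rule with $m=2$ on $n$ symbols is a $\langle v_1,\ldots,v_t\rangle/(2n)$ wom-code for every $t$ and every $v_1,\ldots,v_t$ for which a $\langle v_1,\ldots,v_t\rangle/n$ wom-code exists.

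**Proof:** Lemma 2 gives $v_i\le B_1(z_i,z_{i+1})\le B_2(z_i,z_{i+1})$, and the memory starts with $z_1=n$ zero symbols. By Lemma 1 and induction, write $i$ succeeds and leaves at least $z_{i+1}$ of them. ∎

## V. COMPARISON WITH THE ORIGINAL PROOF

The code lengths are those of [2], so all the rates reported there carry over. Table I lists the differences between the two arguments.

TABLE I. STEPS IN THE TWO PROOFS

| Step | Proof in [2] | This paper |
|---|---|---|
| Kinds of write | First, middle and last | First and later |
| Preparing write $i$ | Erase down to exactly $h_i$ zeros | One cap, $h_2$, for all rewrites |
| Decoding | Identify the write among $t$ ranges, then apply its own map | One threshold test, then a rank |
| Parameters used by the code, besides $m$ | $h_1,\ldots,h_t$ | $h_1,h_2$ (only the length in Corollary 1) |
| Proof of $h_1\le Z_t$ | Logarithmic base case, then comparison of two sequences of increments, (23)–(43) | One chain of inequalities |

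The code of [2] also lets the reader tell how many writes have been made, although its theorems do not assert this. Our code does not do so as it stands. If this is wanted, tell the encoder $i$, use Case 1 only for $i=1$, and replace the cap $h_2$ by $h_i$ in Case 2. The proof of Theorem 1 then shows that write $i\ge2$ leaves at least $h_{i+1}$ and fewer than $h_i$ zeros. The decoder is unchanged.

## VI. CONCLUSION

We have reproved the existence theorem and the rate guarantee of Wu and Jiang with their original parameters and with polynomial complexity. Numbering words by weight turns the message sets of all rewrites into initial segments of one list, so a single rule handles them all. The same rule, used without adjustment, is within a factor of two of the optimal length for all message sizes and numbers of writes at once.
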